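\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\K}{\mathbf{K}}
\newcommand{\uK}{\underline{\mathbf{K}}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Notes on the rational $K$-theory of singular Deligne--Mumford stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the rational $K$-theory of compact complexes on an arbitrary
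Deligne--Mumford stack, possibly singular and wild, in terms of its cyclic
subgroups of automorphisms. Over a field, this gives To\"en's diagonalization
formula for perfect complexes with no regularity hypothesis. In mixed
characteristic we show that no such formula exists, because the rational
$K$-theory of perfect complexes does not satisfy descent on the moduli space.
This answers To\"en's descent question. We also prove his form of Vistoli's
conjecture for all Deligne--Mumford stacks.
\end{abstract}

\textsf{Key words:} $K$-theory, algebraic stacks, descent.

\tableofcontents

\section{Introduction}

In \cite{to}, To\"en computed the rational $G$-theory of a Deligne--Mumford
stack $F$ over a general base from the stack $C_F^t$ of its tame cyclic
subgroups. For the $K$-theory of perfect complexes he constructed a
diagonalization morphism $\phi_F$, and proved that it is a rational isomorphism
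when $F$ is regular. For singular stacks he left three problems, at the end of
\cite[\S4.1]{to}.
\begin{itemize}
\item[(A)] Describe the ring $K_*([X/H])_{\Q}$ for a finite group $H$ acting on
an arbitrary scheme $X$. He singled this out as the first problem to solve.
\item[(B)] Does the rational $K$-theory of $F$ satisfy \'etale descent on the
moduli space of $F$?
\item[(C)] Is there a class of non-zero rank in $K_0(F)$ whose image under
$\phi_F$ vanishes on all non-trivial cyclic subgroups? This would extend to
every stack a conjecture of Vistoli \cite{v2} on the kernel of the
Riemann--Roch map.
\end{itemize}
The answer to (C) is always yes. Over a field we solve (A), for all
Deligne--Mumford stacks, and the answer to (B) is yes. Over every regular base
of mixed characteristic the answer to (B) is no, even for normal hypersurface
singularities, and (A) has no solution of the expected form. \\

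Section 2 contains the definitions and the statements. We change To\"en's
construction in three ways. We keep the wild cyclic subgroups, replacing their
sheaf of characters by their Cartier dual. We give fixed loci their derived
structure. Finally, we start from compact complexes, which on a wild stack are
fewer than perfect complexes. The resulting formula holds for every stack over
every base.

The proofs occupy Section 3. The counterexample comes from an invariant of
representations of $\Z/p$ over a singular ring: the eigenvalues of the
obstruction to deforming the representation. Section 4 gives two applications,
to (C) and to negative $K$-groups. Section 5 says what remains open. \\

For regular schemes with a finite group action the formula is due to Vistoli
\cite{v1}. It was extended to algebraic groups in \cite{vv} and to additive
invariants of smooth tame orbifolds in \cite{tv}; see also \cite{ks} for
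$G$-theory. For algebraic spaces and tame stacks, (B) follows from the descent
theorems recalled in \ref{p1}. We know of no earlier answer for singular wild
stacks.

Several ingredients of the proof are known. Lemma \ref{l1} is the Koszul
argument behind the concentration theorems of Segal and Thomason \cite{th}; for
derived versions see \cite{aklpr}. The derived structure that we use is that of
the orbifold inertia of Fu, Porta, Scherotzke and Sibilla \cite{fpss}, and Lemma
\ref{l2} is a local form of their description of Hochschild homology. The
operator in the counterexample is an Eisenbud operator \cite{ei}. Its
eigenvalues are a support variety in the sense of \cite{ab}, and we count them
with signs as in a Herbrand quotient. \\

\textit{Notations and conventions:} \\

The base $S$ is a noetherian scheme of finite dimension. A `stack' is a
separated Deligne--Mumford stack $F$ of finite type over $S$. Its moduli space
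is $\pi:F\to M$, and $F_U=F\times_MU$. An affine \'etale $U\to M$ is a
\emph{chart} if $F_U\simeq[\Spec R/H]$ for some finite group $H$. Charts cover
$M$ \cite[Lem.~2.2.3]{av}, and an affine scheme \'etale over a chart is a chart.

Categories of complexes are stable $\infty$-categories. Derived rings are
simplicial commutative rings. We write $D(F)$ for the quasi-coherent complexes,
$\Perf(F)$ for the perfect ones, and $D^\omega(F)$ for the compact ones, which
form a tensor ideal in $\Perf(F)$ \cite{hr}. On a chart, $D(F_U)$ is the
category of modules over the skew group ring $R\rtimes H$. A complex is perfect
if it is perfect over $R$, and compact if it is perfect over $R\rtimes H$.

The letter $\K$ always denotes \emph{non-connective $K$-theory tensored with}
$\Q$, as in Thomason's descent theorem \cite[11.10]{tt}. We put
$$\K(F)=\K(\Perf(F)),\qquad \K^\omega(F)=\K(D^\omega(F)),\qquad
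\G(F)=\K(D^b_{coh}(F)).$$
As in \cite{to}, $\uK(F)$ and $\underline{\G}(F)$ are the cohomology of $F_{et}$
with coefficients in $\K$ and $\G$. The site $M_{et}$ has rational
cohomological dimension at most $\dim M$, and its sheaves of rational spectra
are hypercomplete \cite[\S\S3--4]{cm}. So $\mathbb{H}(M_{et},-)$ is the spectrum
of global sections of the associated sheaf.

\section{Diagonalization morphisms}

\begin{df}\label{d1}
For a derived affine scheme $T$, let $\C_F(T)$ be the space of pairs $(c,u)$.
Here $c$ is a finite \'etale group scheme over $T$ with cyclic geometric fibres,
and $u:B_Tc\to F$ is a morphism that is injective on automorphism groups. Let
$\C_F^t\subset\C_F$ be the open substack where the order of $c$ is invertible.
\end{df}

The truncations of $\C_F$ and $\C_F^t$ are the stacks $C_F$ and $C_F^t$ of
\cite{to}. Their formation commutes with \'etale base change $U\to M$, since
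lifting $B_Tc\to M$ to $U$ amounts to lifting $T\to M$.

Suppose that $F=[X/H]$. A point of $\C_F$ is then an $H$-torsor $P$, a cyclic
subgroup $c$ of its automorphisms, and an equivariant morphism $P/c\to X$. Let
$c(H)$ be a set of representatives for the conjugacy classes of cyclic subgroups
of $H$, and let $N_c$ be the normalizer of $c$. We find
\begin{equation}\label{e1}
\C_F\simeq\coprod_{c\in c(H)}[X^{hc}/N_c],\qquad X^{hc}=\mathrm{Map}_H(H/c,X).
\end{equation}
In particular $\C_F$ is always a derived Deligne--Mumford stack. If $X=\Spec R$,
the derived fixed locus $X^{hc}$ is $\Spec R_{hc}$, where $R_{hc}$ denotes
homotopy orbits in derived rings. We have $\pi_0R_{hc}=R/I_c$, where $I_c$ is
generated by the elements $gr-r$ with $g\in c$ and $r\in R$. \\

Let $\mathcal{C}$ be the universal group over $\C_F$. For $V\to\C_F$ affine and
\'etale, the group algebra $\cO_V[\mathcal{C}]$ is the commutative ring of
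functions on the Cartier dual of $\mathcal{C}_V$. Its modules are the
quasi-coherent complexes on $B_V\mathcal{C}$. We set
$$\mathcal{K}(V)=\K(\cO_V[\mathcal{C}])=\K(D^\omega(B_V\mathcal{C})).$$
By \ref{p1} below, this is an \'etale sheaf on $\C_F$.

For a cyclic group $c$ of order $n$, consider the virtual permutation
representation
$$\theta_c=\prod_{\ell\mid n,\ \ell\ \mathrm{prime}}
\Big(1-\frac1\ell\,[\Z[c/c^\ell]]\Big).$$
It is idempotent, and its character is the characteristic function of the set of
generators of $c$. The same formula defines an idempotent
$\theta\in\K_0(B\mathcal{C})$. It acts on $\mathcal{K}$ by the tensor product of
representations, and cuts out a direct factor $\theta\mathcal{K}$.

\begin{df}\label{d2}
For every stack $F$ we put
$$\uK^{\chi,\omega}(F)=\Gamma(\C_F,\theta\mathcal{K}),\qquad
\uK^{\chi}(F)=\Gamma(\C_F^t,\theta\mathcal{K}).$$
\end{df}

The morphisms $u:B_V\mathcal{C}\to F$ are representable, so the functors $u^*$
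preserve compact objects. Over $\C_F^t$, every perfect complex on
$B_V\mathcal{C}$ is compact. Applying $u^*$ and then $\theta$, we obtain the
\emph{diagonalization morphisms}
$$\phi_F^\omega:\K^\omega(F)\longrightarrow\uK^{\chi,\omega}(F),\qquad
\phi_F:\K(F)\longrightarrow\uK^\chi(F).$$
They have the following properties.
\begin{itemize}
\item The morphism $\phi_F$ is a ring morphism and $\phi_F^\omega$ is
$\K(F)$-linear. They are compatible with $\K^\omega(F)\to\K(F)$ and restriction
to $\C_F^t$. Both commute with \'etale base change on $M$.

\item On $\C_F^t$ the Cartier dual of $\mathcal{C}$ is the locally constant
sheaf of characters $\mathcal{X}$. Hence $\mathcal{K}=\K\otimes\Q[\mathcal{X}]$
there, and $\theta\Q[\mathcal{X}]$ is the sheaf of cyclotomic fields $\Lambda$
of \cite{to}. So $\phi_F$, followed by restriction to the truncation $C_F^t$, is
To\"en's morphism.

\item In characteristic $p$ this last restriction is an isomorphism, by
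\ref{p2}(1). The same is true when $F$ is regular. In that case, on the tame
locus, $X^c\to X$ is a regular immersion whose conormal bundle has no
invariants. So $X^c\to X^{hc}$ has zero cotangent complex and is an isomorphism.
\end{itemize}

We can now state the main theorem.

\begin{thm}\label{t1}
Let $F$ be a stack.
\begin{enumerate}
\item The morphism $\phi_F^\omega:\K^\omega(F)\to\uK^{\chi,\omega}(F)$ is an
isomorphism.
\item Suppose that $S$ lies over a field, of any characteristic. Then the
morphisms
$$\K^\omega(F)\longrightarrow\K(F)\xrightarrow{\ \phi_F\ }\uK^\chi(F)
\qquad\text{and}\qquad
\K(F)\longrightarrow\mathbb{H}(M_{et},\pi_*\K)$$
are isomorphisms.
\end{enumerate}
\end{thm}

Let us spell this out for $F=[X/H]$. By (\ref{e1}), the first assertion reads
$$\K_*^\omega([X/H])\simeq\prod_{c\in c(H)}
\big(\theta_c\,\K_*(X^{hc}\times\Spec\Z[c])\big)^{N_c}.$$
Over a field with enough roots of unity, the second gives a ring isomorphism
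$$\K_*([X/H])\simeq\prod_{c}
\big(\K_*(X^{hc})\otimes\Q(\zeta_{|c|})\big)^{N_c},$$
where $c$ runs over the elements of $c(H)$ of invertible order. This is
Vistoli's formula with no hypothesis on the singularities of $X$.

In characteristic zero the derived structure cannot be dropped. If $c=\Z/2$ acts
on $R=\Q[\epsilon]/(\epsilon^2)$ by $\epsilon\mapsto-\epsilon$, then
$R_{hc}=\Q\oplus\Q[1]$. This derived ring has $\K_2=\Q$, whereas $\K_2(\Q)=0$. \\

The second theorem shows that the hypothesis in \ref{t1}(2) is needed.

\begin{thm}\label{t2}
Let $S=\Spec A$, where $A$ is a domain of characteristic zero in which the prime
$p$ is not invertible. For $r\geq1$ put
$$Y=\Spec A[x_1,y_1,\dots,x_r,y_r]/(x_1y_1+\dots+x_ry_r),\qquad
F=\mathbb{P}^1\times Y\times B(\Z/p).$$
Then the cokernel of
$$\K_{-1}(F)\longrightarrow\mathbb{H}^{1}(M_{et},\pi_*\K)$$
has infinite dimension.
\end{thm}

For $A$ regular and $r\geq 2$ this stack is normal, and its singular locus has
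codimension $2r-1$. We shall also see that descent still fails if one looks only
at non-negative degrees. The two theorems together settle (B) in the setting of
\cite{to}, where the base is regular.

\begin{cor}\label{c1}
For $S$ regular and connected, the following conditions are equivalent.
\begin{enumerate}
\item The scheme $S$ lies over a field.
\item The morphism $\phi_F$ is an isomorphism for every stack $F$ over $S$.
\item The morphism $\K(F)\to\mathbb{H}(M_{et},\pi_*\K)$ is an isomorphism for
every stack $F$ over $S$.
\end{enumerate}
\end{cor}

\textit{Proof:} By \ref{t1}, (1) implies (2). Since $U\mapsto\uK^\chi(F_U)$ is a
sheaf, (2) implies (3). If (1) fails, then \ref{t2} applies to some affine open
subset of $S$, so (3) fails. $\Box$

\section{Proof of the main theorems}

\subsection{Recollections on descent and induction}

\begin{prop}\label{p1}
\begin{enumerate}
\item Let $V$ be a quasi-compact, quasi-separated derived algebraic space. Let
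$\cA$ be a small, idempotent complete, $\Perf(V)$-linear stable category. Then
$V'\mapsto\K(\cA\otimes_{\Perf(V)}\Perf(V'))$ is a sheaf on $V_{et}$.
\item Suppose given, functorially in the chart $U$, such a $\Perf(U)$-linear
category $\cA(U)$, with $\cA(U)\otimes_{\Perf(U)}\Perf(U')\simeq\cA(U')$ for
every morphism of charts $U'\to U$. For $V\to M$ \'etale of finite presentation,
let $\cA(V)$ be the limit of the $\cA(U)$ over the charts $U\to V$. Then
$\cA(V)$ is the category of compact objects of $\lim\mathrm{Ind}\,\cA(U)$, and
$\cA(V)\simeq\cA(M)\otimes_{\Perf(M)}\Perf(V)$. In particular
$V\mapsto\K(\cA(V))$ is a sheaf on $M_{et}$.
\end{enumerate}
\end{prop}

\textit{Proof:} The first assertion is Thomason's rational descent, in the form
of \cite[App.~A]{cmnn}. The second is the \'etale gluing of compactly generated
linear categories, due to To\"en \cite{to2} and Lurie; see
\cite[\S\S5--6]{dag11} and \cite[\S1.5, Thm.~1.5.10]{dag12}. $\Box$ \\

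Taking $\cA(U)=D^\omega(F_U)=\Perf(R\rtimes H)$, we see that
$V\mapsto\K^\omega(F_V)$ is a sheaf on $M_{et}$.

For a $\Z$-linear stable category $\cA$, let $\K^{inf}(\cA)$ be the fibre of the
Chern character $\K(\cA)\to HC^-(\cA\otimes\Q/\Q)$. It is a localizing
invariant. We shall use four classical results.

\begin{prop}\label{p2}
Let $H$ be a finite group.
\begin{enumerate}
\item For every simplicial ring $B$, the morphism
$\K^{inf}(B)\to\K^{inf}(\pi_0B)$ is an isomorphism.
\item Let $\mathrm{Sw}(H)$ be the Grothendieck ring of $\Z[H]$-lattices,
tensored with $\Q$. An element of $\mathrm{Sw}(H)$ is determined by its
character.
\item Let $E$ be a Mackey functor for $H$ with values in $\Q$-vector spaces. For
$H'\subset H$, let $e_{H'}$ be the idempotent of the rational Burnside ring of
$H'$ with mark $1$ at $H'$ and $0$ at its proper subgroups. Then restriction
gives an isomorphism
$$E(H)\simeq\prod_{H'}(e_{H'}E(H'))^{N_{H'}},$$
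the product being over conjugacy classes of subgroups.
\item The Cartan map $K_0(\Fp[H])\to G_0(\Fp[H])$ has finite cokernel.
\end{enumerate}
\end{prop}

\textit{Proof:} See respectively \cite{go}, \cite{sw}, \cite[App.~A]{gm} and
\cite[\S16.1]{se}. $\Box$

\subsection{Concentration on the derived fixed locus}

Let $c$ be a cyclic group of order $n$, acting on a derived ring $B$. The tensor
product with a $\Z[c]$-lattice is an exact endofunctor of $\Perf(B\rtimes c)$.
By additivity, $\mathrm{Sw}(c)$ acts on every rational localizing invariant of
$B\rtimes c$, naturally in $B$.

\begin{lem}\label{l1}
If $c$ acts on a noetherian commutative ring $R$, then
$$\theta_c\K_*^{inf}(R\rtimes c)\longrightarrow\theta_c\K_*^{inf}((R/I_c)[c])$$
is an isomorphism.
\end{lem}

\textit{Proof:} Choose $r_1,\dots,r_m\in R$ such that the elements $gr_i-r_i$,
for $g\in c$, generate $I_c$. Let $J\subset\Z[c]$ be the augmentation ideal and
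put $W=J^{\oplus m}$. The map $W\to R$ sending $(v_i)$ to $\sum v_i\cdot r_i$ is
equivariant, and its image generates $I_c$. Put
$$\Sigma=\Sym_\Z W,\qquad R'=R\otimes^L_\Sigma\Z .$$
Then $\pi_0R'=R/I_c$. By \ref{p2}(1), it suffices to show that extension of
scalars
$$i^*:\Perf(R\rtimes c)\longrightarrow\Perf(R'\rtimes c)$$
induces an isomorphism on $\theta_c\K^{inf}_*$. As $R'$ is perfect over $R$,
restriction of scalars gives a functor $i_*$ in the other direction.

We have $i_*i^*=-\otimes^L_\Sigma\Z$. The Koszul resolution gives this functor a
finite filtration with graded pieces $-\otimes\Lambda^jW[j]$.

The functor $i^*i_*$ is given by the equivariant bimodule
$$R'\otimes^L_RR'=R\otimes^L_\Sigma(\Z\otimes^L_\Sigma\Z).$$
Filter $\Z\otimes^L_\Sigma\Z$, as an equivariant module over itself, by its
Postnikov tower. The graded pieces are the $\Lambda^jW[j]$, on which the ring
acts through the multiplication $\Z\otimes^L_\Sigma\Z\to\Z$. They give the
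diagonal bimodules $R'\otimes\Lambda^jW[j]$. Thus $i^*i_*$ also has a finite
filtration with graded pieces $-\otimes\Lambda^jW[j]$.

Both composites therefore act as $\lambda_{-1}(W)=\sum(-1)^j[\Lambda^jW]$. At a
generator $g$ of $c$, the character of this class is $\det(1-g\mid J)^m=n^m$. By
\ref{p2}(2) we have $\theta_c\lambda_{-1}(W)=n^m\theta_c$, and the lemma
follows. $\Box$

\begin{lem}\label{l2}
If $c$ acts on a derived $\Q$-algebra $B$, then
$$\theta_cHC^-_*(B\rtimes c)\longrightarrow\theta_cHC^-_*(B_{hc}[c])$$
is an isomorphism.
\end{lem}

\textit{Proof:} The idempotent $\theta_c$ splits Hochschild homology compatibly
with the circle action, so it suffices to treat $HH$. There is a natural
decomposition \cite{gj}
$$HH(B\rtimes c)\simeq\bigoplus_{g\in c}L_g(B)_c,\qquad
L_g(B)=B\otimes^L_{B\otimes B}B,$$
where one of the two multiplication maps is twisted by $g$, and the index $c$
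denotes coinvariants. After extending scalars to $\Q(\zeta_n)$, the tensor
product with a character $\chi$ is induced by the automorphism
$bg\mapsto\chi(g)^{-1}bg$ of $B\rtimes c$. It acts on the summand of index $g$
by the scalar $\chi(g)^{-1}$. Hence $\theta_c$ is the projection onto the
summands indexed by generators.

It remains to prove that $L_g(B)\to L_g(B_{hc})$ is an isomorphism for a
generator $g$. The algebra $L_g(B)$ is the homotopy coequalizer of $1$ and $g$
in derived $\Q$-algebras, so both sides commute with colimits in $B$. Derived
$\Q$-algebras with an action of $c$ are generated under colimits by $\Sym(P)$,
where $P=\Q[c]$. For this algebra our morphism is obtained by applying $\Sym$ to
$$\mathrm{cone}(1-g:P\to P)\longrightarrow\mathrm{cone}(1-g:P_c\to P_c).$$
This is a quasi-isomorphism, since $1-g$ is invertible on the kernel of
$P\to P_c$. $\Box$

\begin{prop}\label{p3}
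Let a finite group $H$ act on a noetherian commutative ring $R$. Then
restriction to the cyclic subgroups, followed by extension of scalars, gives an
isomorphism
$$\K_*(R\rtimes H)\simeq\prod_{c\in c(H)}
\big(\theta_c\K_*(R_{hc}[c])\big)^{N_c}.$$
\end{prop}

\textit{Proof:} Induction and restriction make $H'\mapsto\K_*(R\rtimes H')$ a
Mackey functor. By the projection formula, the Burnside ring of $H'$ acts
through $\mathrm{Sw}(H')$. The character of $e_{H'}$ at $h$ is its mark at the
subgroup $\langle h\rangle$. By \ref{p2}(2), $e_{H'}$ therefore acts as zero if
$H'$ is not cyclic, and as $\theta_{H'}$ if it is. So \ref{p2}(3) gives
$$\K_*(R\rtimes H)\simeq\prod_{c\in c(H)}
\big(\theta_c\K_*(R\rtimes c)\big)^{N_c}.$$

Now consider the $N_c$-equivariant morphism $R\rtimes c\to R_{hc}[c]$. It
induces an isomorphism on $\theta_c\K_*^{inf}$ by \ref{l1} and \ref{p2}(1),
because $\pi_0R_{hc}=R/I_c$. It induces an isomorphism on
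$\theta_cHC_*^-(-\otimes\Q)$ by \ref{l2}, because
$R_{hc}\otimes\Q=(R\otimes\Q)_{hc}$. Hence it induces an isomorphism on
$\theta_c\K_*$. $\Box$

\subsection{Proof of Theorem \ref{t1}}

\textit{Proof of (1):} \\

The morphisms $\phi^\omega_{F_V}$ form a morphism of sheaves on $M_{et}$, by
\ref{p1}. On a chart $F_U=[X/H]$, the decomposition (\ref{e1}) gives
$$\uK_*^{\chi,\omega}(F_U)=\prod_{c\in c(H)}
\big(\theta_c\K_*(R_{hc}[c])\big)^{N_c}.$$
The component of $\phi^\omega_{F_U}$ of index $c$ is induced by
$X^{hc}\times Bc\to[X/c]\to[X/H]$. So $\phi^\omega_{F_U}$ is the isomorphism of
\ref{p3}. Since the charts form a covering sieve, our morphism of sheaves is an
isomorphism. $\Box$ \\

\textit{Proof of (2):} \\

In characteristic zero every perfect complex is compact and $\C_F^t=\C_F$, so
(2) follows from (1). Suppose that $S$ lies over $\Fp$. If $p$ divides the order
of $c$, then $\Fp[c/c^p]$ is an iterated extension of $p$ trivial
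representations, so $\theta_c$ acts as zero. Thus
$\uK^{\chi,\omega}(F)=\uK^\chi(F)$. In view of (1) and of descent for
$\K^\omega$, it remains to show that $\K^\omega(F)\to\K(F)$ is an isomorphism
for every $F$.

We cannot check this on charts, since descent for $\K$ is not yet known. We
first reduce to a statement about the single class $[\cO_F]$.

\begin{lem}\label{l3}
Let $\mathcal{I}$ be a thick tensor ideal in a small symmetric monoidal stable
category $\cA$. If $1\in\K_0(\cA)$ is the image of some
$v\in\K_0(\mathcal{I})$, then $\K(\mathcal{I})\to\K(\cA)$ is an isomorphism.
\end{lem}

\textit{Proof:} The tensor product with $v$ defines a morphism
$\K(\cA)\to\K(\mathcal{I})$. Both composites are the action of the image of $v$
on a $\K(\cA)$-module, so both are the identity. $\Box$ \\

We now construct a category that lies between $D^\omega$ and $\Perf$, contains
$\cO$, and satisfies descent. For a chart $U$, let $\cS(U)\subset\Perf(F_U)$ be
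the thick subcategory generated by the vector bundles
$\mathcal{L}\otimes_{\Fp}\cO$, where $\mathcal{L}$ is a locally constant \'etale
sheaf of finite-dimensional $\Fp$-vector spaces on $F_U$. It is stable under
tensor products and contains $\cO$. It also contains $D^\omega(F_U)$, which is
generated by $\Fp[H]\otimes\cO$.

\begin{lem}\label{l4}
For every morphism of charts $U'\to U$, the functor
$\cS(U)\otimes_{\Perf(U)}\Perf(U')\to\cS(U')$ is an equivalence.
\end{lem}

\textit{Proof:} Write $F_U=[X/H]$ with $X$ affine, and use the induced
presentation on every chart over $U$. The cohomology of $H$ with coefficients in
a bounded complex commutes with flat base change. So
$$\Perf(F_U)\otimes_{\Perf(U)}\Perf(U')\longrightarrow\Perf(F_{U'})$$
is fully faithful. Let $\cS_H(U)\subset\cS(U)$ be the thick subcategory
generated by the $E\otimes\cO$, for $E$ a finite $\Fp[H]$-module. The assertion
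holds for $\cS_H$, because its generators are pulled back from $U$. It is
therefore enough to prove that $\cS_H(U)=\cS(U)$ for every presented chart.

Let $\mathcal{L}$ be a locally constant sheaf as above. Over the strict
henselization of $U$ at a point, $X$ becomes a finite disjoint union of strictly
local schemes $X_i$, and $\mathcal{L}$ is constant on $X_i$ with some value
$E_i$. Then $E=\bigoplus E_i$ is an $\Fp[H]$-module, and $\mathcal{L}$ is an
equivariant direct factor of the constant sheaf $E$. This remains true over an
\'etale neighbourhood of the point. Hence $P=\mathcal{L}\otimes\cO$ lies in
$\cS_H(U')$ for some affine \'etale cover $U'\to U$.

Let $\mathcal{Q}$ be the quotient $\Perf(F_U)/\cS_H(U)$. By full faithfulness,
$P$ becomes zero in $\mathcal{Q}\otimes_{\Perf(U)}\Perf(U')$. This means that
$\mathrm{End}_{\mathcal{Q}}(P)\otimes_{\cO(U)}\cO(U')=0$. By faithful flatness
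$\mathrm{End}_{\mathcal{Q}}(P)=0$, so $P\in\cS_H(U)$. $\Box$ \\

By \ref{p1}(2) we obtain tensor subcategories $\cS(V)\subset\Perf(F_V)$ and a
morphism of sheaves on $M_{et}$
$$\K^\omega(F_V)\longrightarrow\K(\cS(V)).$$
On a chart, $E\mapsto E\otimes\cO$ is an exact functor from finite
$\Fp[H]$-modules to $\cS(U)$, and it sends projective modules to compact
objects. By \ref{p2}(4), the class $1\in\K_0(\cS(U))$ comes from
$\K_0^\omega(F_U)$. By \ref{l3}, our morphism of sheaves is an isomorphism on
charts, hence on $M$. In particular $[\cO_F]\in\K_0(F)$ comes from
$\K_0^\omega(F)$. A second application of \ref{l3}, to
$D^\omega(F)\subset\Perf(F)$, completes the proof. $\Box$

\subsection{Failure of descent in mixed characteristic}

We prove \ref{t2}. Put $H=\Z/p$, with generator $\sigma$, and $q=\sum x_iy_i$.
The moduli space of $F$ is $M=\mathbb{P}^1\times Y$. Choose a prime
$\mathfrak{p}\subset A$ minimal over $p$. Let $k$ be its residue field, and let
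$d\geq1$ be the length of $A_{\mathfrak{p}}/p$.

For $U\to M$ \'etale, let $U_0$ be the fibre over $\mathfrak{p}$ of the locus
$x=y=0$. It is a smooth curve, \'etale over $\mathbb{P}^1_k$. Let $T$ be the
coordinate on $\mathbb{A}^1$. We define $\cW(U)$ to be the group of
$\Q$-divisors on $U_0\times\mathbb{A}^1$ whose components are \emph{finite} over
$U_0$ and are not contained in $T=0$. Divisors satisfy \'etale descent and
finiteness is \'etale local, so $\cW$ is a sheaf on $M_{et}$. \\

\textit{Construction of an invariant:} \\

Let $U=\Spec R$ be affine and \'etale over $M$. By a \emph{lattice} we mean a
finitely generated projective $R$-module with an action of $H$. The category
$\Perf(U\times BH)$ is the bounded derived category of lattices, as one sees by
truncating free $R[H]$-resolutions. So $\K_0(U\times BH)$ is the rational
Grothendieck group of lattices.

The scheme $U$ lifts uniquely to a scheme $\Spec\widetilde R$ \'etale over
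$\mathbb{P}^1\times\Spec A[x,y]/(q^2)$. By flatness, multiplication by $q$
identifies $R$ with $q\widetilde R$. Given a lattice $P$, choose a projective
$\widetilde R$-module $\widetilde P$ lifting $P$, and an endomorphism
$\widetilde\sigma$ lifting $\sigma$. Then
$$\widetilde\sigma^{\,p}=1+q\,\tau$$
for a unique $\tau\in\mathrm{End}_R(P)$, and $\tau$ commutes with $\sigma$.
Consider the Tate cohomology groups
$$\mathcal{H}^i(P)=\widehat H^i(H,P/(y_1,\dots,y_r)P),\qquad i\in\Z/2 .$$
They are finitely generated $R$-modules, killed by $p$ and by the $y_j$. We make
them $R[T]$-modules by letting $T$ act as $\tau$.

\begin{lem}\label{l5}
\begin{enumerate}
\item The $R[T]$-modules $\mathcal{H}^i(P)$ do not depend on the choices, and
commute with \'etale base change.
\item A short exact sequence of lattices gives an exact hexagon of
$R[T]$-modules.
\item For each $j$, the operator $T$ is zero on $\mathcal{H}^i(P)[1/x_j]$.
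\end{enumerate}
\end{lem}

\textit{Proof:} Let $a:P\to P'$ be equivariant, with lifts chosen for $P$ and
$P'$. Lift $a$ to $\widetilde a$, and write
$\widetilde\sigma'\widetilde a-\widetilde a\widetilde\sigma=qh$. Expanding
$\widetilde\sigma'^{\,p}\widetilde a-\widetilde a\widetilde\sigma^{\,p}$ as a
telescoping sum gives
$$\tau'a-a\tau=\sum_{i=0}^{p-1}\sigma'^{\,i}(h\sigma^{-1})\sigma^{-i}.$$
This is a transfer, and remains one modulo the $y_j$, so it is zero on Tate
cohomology. Taking $a=1$ proves the independence in (1). Base change follows
from flatness.

A short exact sequence of lattices splits over $R$. We may thus choose
$\widetilde\sigma$ block triangular. Then $\tau$ is an endomorphism of the
sequence, which stays exact modulo the $y_j$. This gives (2).

Finally, $R[1/x_j]$ is smooth over $A$, so $\widetilde R[1/x_j]\to R[1/x_j]$ has
a section. Extending scalars along it gives a lift with
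$\widetilde\sigma^{\,p}=1$. Now (3) follows from (1). $\Box$ \\

By (3), the module $\mathcal{H}^i(P)\otimes_AA_{\mathfrak{p}}$, with $T$
inverted, is supported on $U_0\times\Gm$. It is killed by a monic polynomial in
$T$, since $\mathcal{H}^i(P)$ is finite over $R$. So the closure of its support
in $U_0\times\mathbb{A}^1$ is finite over $U_0$. Its lengths at the generic
points of the curves in this support define a divisor
$[\mathcal{H}^i(P)]\in\cW(U)$. By \ref{l5}, the formula
$$w(P)=[\mathcal{H}^r(P)]-[\mathcal{H}^{r+1}(P)]$$
defines a morphism of presheaves $w:\K_0(U\times BH)\to\cW(U)$.

Write $\mathbf{H}(U)=\mathbb{H}(U_{et},\pi_*\K)$. The group $\mathbf{H}_0(U)$
maps to the sections of the sheaf associated with $\K_0(-\times BH)$. Since
$\cW$ is a sheaf, $w$ extends to a morphism of presheaves
$$w:\mathbf{H}_0(U)\longrightarrow\cW(U).$$

\textit{Construction of lattices:} \\

Let $s$ be the coordinate on $\mathbb{P}^1$. Let $V_+$ and $V_-$ be the open
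subsets $s\neq\infty$ and $s\neq0$ of $M$, and put $V=V_+\cap V_-$.

\begin{lem}\label{l6}
Let $\lambda\in A[s^{\pm1}]$ have non-zero image in $k[s^{\pm1}]$. There is a
lattice $P_\lambda$ on $V$ such that $w(P_\lambda)$ is $d$ times the graph
$\{T=\lambda\}$.
\end{lem}

\textit{Proof:} Put $Q=A[s^{\pm1},x,y]$ and
$$B=Q[\widetilde\sigma]/(\widetilde\sigma^{\,p}-1-\lambda q),\qquad
N=B/(\widetilde\sigma-1,x_1,\dots,x_r)=Q/(x_1,\dots,x_r).$$
Choose an exact sequence of $B$-modules
\begin{equation}\label{e2}
0\to E\to B^{n_{r-1}}\to\dots\to B^{n_0}\to N\to0 .
\end{equation}
The ring $B$ is finite free over $Q$, and $N$ has projective dimension $r$ over
$Q$. Hence $E$ is finitely generated and projective over $Q$. So
$P_\lambda=E/qE$ is a lattice, and for the lift $E/q^2E$ we have $\tau=\lambda$.

The sequence $y_1,\dots,y_r$ is regular on every term of (\ref{e2}), so
(\ref{e2}) stays exact modulo the $y_j$. The middle terms become free modules
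over the group ring $A[s^{\pm1},x][H]$, and have no Tate cohomology. The last
term becomes the trivial module $A[s^{\pm1}]$, which has no $p$-torsion.
Therefore
$$\mathcal{H}^r(P_\lambda)=(A/p)[s^{\pm1}],\qquad
\mathcal{H}^{r+1}(P_\lambda)=0,$$
and $T$ acts as $\lambda$. $\Box$ \\

For example, when $p=2$ and $r=1$, such a lattice is given by
$$\sigma=\begin{pmatrix}1&\lambda y\\ x&-1\end{pmatrix}.$$

\textit{End of the proof of \ref{t2}:} \\

Let $f$ be the endomorphism $s\mapsto s^2$ of $M$. It preserves $V_+$ and $V_-$,
so it acts on the Mayer--Vietoris sequence
$$\mathbf{H}_0(V_+)\oplus\mathbf{H}_0(V_-)\longrightarrow\mathbf{H}_0(V)
\xrightarrow{\ \partial\ }\mathbf{H}_{-1}(M).$$
By the projective bundle formula, $\K_*(F)$ is free over $\K_*(Y\times BH)$ with
basis $1$ and $1-[\cO(-1)]$. The operator $f^*$ fixes the first element and
doubles the second. Hence
$$\Delta=(f^*-1)(f^*-2)$$
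is zero on $\K_*(F)$.

For $n\geq1$ put $\lambda_n=s^n+s^{-n}$ and $P_n=P_{\lambda_n}$. Let
$\Gamma_n\in\cW(V)$ be the graph of $\lambda_n$. These prime divisors are
pairwise distinct. None of them occurs in a divisor coming from $\cW(V_+)$ or
$\cW(V_-)$, because $\lambda_n$ is integral neither over $k[s]$ nor over
$k[s^{-1}]$. Since $f$ is flat, it pulls back a sequence (\ref{e2}) for
$\lambda_n$ to one for $\lambda_{2n}$. So for a finite sum
$z=\sum_{n\ \mathrm{odd}}a_n[P_n]$ with $a_n\in\Q$, we have
$$w(\Delta z)=d\sum_{n\ \mathrm{odd}}a_n(\Gamma_{4n}-3\Gamma_{2n}+2\Gamma_n).$$
It follows that
\begin{equation}\label{e3}
\Delta z\ \text{ comes from }\ \mathbf{H}_0(V_+)\oplus\mathbf{H}_0(V_-)\
\text{ only if all the $a_n$ are zero.}
\end{equation}
If $\partial z$ comes from $\K_{-1}(F)$, then
$\partial\Delta z=\Delta\partial z=0$, and (\ref{e3}) applies. The classes
$\partial[P_n]$, for $n$ odd, are therefore linearly independent in the cokernel
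of $\K_{-1}(F)\to\mathbf{H}_{-1}(M)$. $\Box$ \\

\textit{Remark:} The descent morphism cannot be bijective in degrees $0$ and $1$
for all stacks over $A$ either. If it were, every stack $F'$ would have a
natural exact sequence
$$\K_1(F'\times\mathbb{A}^1)^{\oplus2}\longrightarrow\K_1(F'\times\Gm)
\xrightarrow{\ \partial\ }\K_0(F'\times\mathbb{P}^1).$$
As in Bass's fundamental theorem, $\partial$ followed by direct image would be,
up to sign, a natural left inverse to the product with the coordinate $t$ of
$\Gm$. Apply the sequence, in the variable $s$, to $F'=Y\times BH\times\Gm$. It
shows that $\Delta[P_1]\cdot t$ comes from the two affine lines. Applying the
left inverse, the same would hold for $\Delta[P_1]$, contrary to (\ref{e3}). \\

\textit{Remark:} The stack $F$ is a retract of $[\mathbb{A}^p_M/H]$, where $H$
permutes the coordinates. So descent also fails for a stack with trivial generic
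stabilizer. The sheaf $\cW$ is, up to tensoring with $\Q$, the sheaf of rational
Witt vectors that computes the $K_0$ of endomorphisms \cite{al}.

\section{Two applications}

\subsection{The kernel of the Riemann--Roch map}

Vistoli conjectured that the kernel of the equivariant Riemann--Roch map
consists of the classes killed by a virtual representation of non-zero rank
\cite{v2}. This was proved by Edidin and Graham \cite{eg}. To\"en identified
this kernel with that of $can:\G_0(F)\to\underline{\G}_0(F)$, and proved the
corresponding statement for all regular stacks \cite[Cor.~4.8]{to}. We can now
remove that hypothesis, over any base, and treat $K$-theory as well.

\begin{cor}\label{c2}
Let $F$ be a stack.
\begin{enumerate}
\item There is an idempotent $e\in\K_0(F)$ of rank one, a rational multiple of
the class of a compact complex, such that $\phi_F(e)$ is $1$ on the trivial
subgroup and $0$ on all the others.
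\item Let $\mathbf{E}$ be $\K$ or $\G$. Then
$can:\mathbf{E}_*(F)\to\underline{\mathbf{E}}_*(F)$ is surjective, with kernel
$(1-e)\mathbf{E}_*(F)$. A class $z$ lies in this kernel if and only if $yz=0$
for some $y\in K_0(F)$ of nowhere vanishing rank.
\end{enumerate}
\end{cor}

\textit{Proof:} The trivial subgroup defines an open and closed substack
$F\subset\C_F$. The corresponding factor of $\uK^{\chi,\omega}(F)$ is $\uK(F)$.
By \ref{t1}(1) there is a unique $e\in\K_0^\omega(F)$ with
$\phi^\omega_F(e)=(1,0)$. We also write $e$ for its image in $\K_0(F)$. By
linearity,
$$\phi^\omega_F(ze)=(can(z),0)\qquad\text{for all }z\in\K_*(F).$$
Taking $z=e$ shows that $e^2=e$, which proves (1). The formula also shows that
$can(z)=0$ implies $ze=0$. Since $can(e)=1$, the kernel of $can$ on $\K_*(F)$ is
$(1-e)\K_*(F)$. Surjectivity follows from \ref{t1}(1).

For $\G$, we note that $V\mapsto\G(F_V)$ is a sheaf on $M_{et}$. For $S$ regular
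this is \cite[Prop.~3.1]{to}. In general it follows from \ref{p1}(2). Indeed,
for a morphism of charts $j$, the Ext groups of coherent sheaves commute with
$j^*$. A coherent sheaf $\mathcal{G}$ is a direct factor of
$j^*j_*\mathcal{G}$, hence of the pullback of a coherent subsheaf of
$j_*\mathcal{G}$.

Consider a chart, with $\rho:X\to F_U=[X/H]$. For $c\neq1$ the idempotent
$\theta_c$ kills the class of a free $R_{hc}[c]$-module. So
$\phi^\omega_{F_U}[\rho_*\cO_X]=(|H|,0)$, and by uniqueness $e$ restricts to
$[\rho_*\cO_X]/|H|$. We thus have $\rho_*\rho^*=|H|e$ and
$\rho^*\rho_*=\sum_{h\in H}h^*$. Hence $\rho^*$ identifies $e\G_*(F_U)$ with
$\G_*(X)^H=\underline{\G}_*(F_U)$. By descent,
$e\G_*(F)\simeq\underline{\G}_*(F)$.

Finally, a class $y$ of nowhere vanishing rank is locally invertible on
$F_{et}$, so it acts invertibly on $\underline{\mathbf{E}}_*(F)$. Thus $yz=0$
implies $can(z)=0$. For the converse, take for $y$ a multiple of $e$. $\Box$

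\subsection{Negative $K$-theory}

Weibel's vanishing conjecture was proved for schemes in \cite{kst}. Versions for
stacks are known when the stabilizers are linearly reductive \cite{hk,bkrs}.
With rational coefficients, \ref{t1} reduces the wild case to the case of
commutative rings.

\begin{cor}\label{c3}
Let $F$ be a stack of dimension $n$. Then $\K^\omega_{-i}(F)=0$ for $i>n$. If
$S$ lies over a field, then $\K_{-i}(F)=0$ for $i>n$.
\end{cor}

\textit{Proof:} We use the usual reduction to local rings, as in \cite{kst}. Let
$\mathcal{F}_j$ be the sheaf on $M_{et}$ associated with
$U\mapsto\K^\omega_{-j}(F_U)$. Its stalk at a geometric point $m$ is
$\K_{-j}(R\rtimes H)$, where $R$ is finite over the strictly local ring
$\cO_{M,m}$. By \ref{p3}, it embeds in $\prod_c\K_{-j}(R_{hc}[c])$. For $j>0$
these groups equal $\K_{-j}((R/I_c)[c])$ by \cite[Thm.~9.53]{bgt}. The rings
$(R/I_c)[c]$ are commutative and noetherian, of dimension at most
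$\dim\cO_{M,m}$. By \cite{kst}, the stalk vanishes when $j>\dim\cO_{M,m}$.

For $j>0$, the sheaf $\mathcal{F}_j$ is therefore a filtered union of subsheaves
supported on closed subspaces of dimension at most $n-j$. So
$H^a(M_{et},\mathcal{F}_j)=0$ for $a+j>n$. This also holds for $j\leq0$, since
then $a>n$. The descent spectral sequence
$H^a(M_{et},\mathcal{F}_j)\Rightarrow\K^\omega_{-a-j}(F)$ gives the first
assertion. The second follows from \ref{t1}(2). $\Box$

\section{The case of Artin stacks, and what remains open}

For an Artin stack with finite diagonal, $D(F)$ is still compactly generated
\cite{hr}. It is natural to ask for an analogue of \ref{t1}(1), with cyclic
groups replaced by the group schemes $\mu_n$ and their flat degenerations. Our
proof of \ref{p3} uses induction from the subgroups of a constant group, and we
have not proved such an analogue.

Nor have we computed $\K(F)$ for singular wild stacks in mixed characteristic.
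By \ref{t1}(1), the missing term is the $K$-theory of $\Perf(F)/D^\omega(F)$.
Theorem \ref{t2} shows that this term is not a sheaf on the moduli space. So it
cannot be written as the cohomology of the stack of cyclic subgroups in a way
compatible with \'etale localization.

\end{document}
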